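# Position and momentum of an impurity in a zero-temperature Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Lorentz-Boltzmann equation for a slow impurity in a zero-temperature Fermi gas in every dimension $d\ge2$. The momentum distribution is found at all times and without assuming isotropy. This includes two dimensions, where the scaling function was unknown. The joint position-momentum distribution approaches a universal scaling form, whose Fourier transform we obtain as an explicit convergent series. In three dimensions the amplitude of the mean-square displacement has a closed form, and the mean displacement along the initial momentum grows as $t^{(\sqrt6-2)/4}$. The scaled position distribution decays as $\rho^{-d}e^{-\rho^{d+1}}$ when $d\ge3$. In two dimensions, near-forward scattering changes the prefactor.

## I. Introduction

An impurity dressed by a Fermi sea is a basic example of a quasiparticle [1], and its motion is of current interest in cold-atom experiments [2]. At zero temperature the impurity can only lose energy. Kim and Huse [3] derived the kinetic equation for this process. They showed that the momentum decays as $t^{-1/(d+1)}$ and argued that the displacement grows as $t^{d/(d+1)}$. Trefzger and Castin [4] computed the initial damping rate. Krapivsky [5] found the isotropic scaling solution for the momentum in three dimensions. He left two dimensions unsolved, and he posed the computation of the position distribution and the joint distribution as a challenge.

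Here we solve both problems. Section II gives the momentum distribution in all dimensions, and Sec. III specializes it to the plane. Section IV gives the joint distribution, the position distribution and its tail. Section V contains closed forms for three dimensions. Convergence proofs and longer calculations are in the appendices.

Several tools are borrowed. The isotropic momentum equation is a fragmentation equation [6, 7], and power series and infinite products for its moments are known in that setting [8, 9]. Representing a self-similar process through exponential functionals of its time reversal goes back to Refs. [10, 11], with extensions to higher dimensions in Refs. [12, 13]. Tails of such functionals are analyzed in Ref. [14]. Those works describe the self-similar process itself, which here is the momentum. Our main object is its time integral, the position.

## II. Momentum Distribution

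Throughout, $\alpha=d+1$, $\Omega$ is the area of the unit sphere, and $\mathbf e$ is a fixed unit vector. We adopt the physical assumptions of Refs. [3, 5], except isotropy, and set the effective mass to unity. The joint distribution obeys

$$
(\partial_t+\mathbf q\cdot\nabla_{\mathbf r}+q^\alpha)\,\Pi(\mathbf r,\mathbf q,t)=\int d\mathbf Q\,W(\mathbf Q,\mathbf q)\,\Pi(\mathbf r,\mathbf Q,t). \tag{1}
$$

The transition rate vanishes for $q>Q$, and for $q<Q$ it is

$$
W(\mathbf Q,\mathbf q)=\frac1Z\,\frac{Q^2-q^2}{|\mathbf Q-\mathbf q|}\le\frac{2Q}{Z}. \tag{2}
$$

This is Eq. (10) of Ref. [3] at zero temperature. There the momentum transfer $\boldsymbol\gamma$ is integrated with the measure $d\boldsymbol\gamma/\gamma$, and the Pauli factors integrate to the energy transfer.

The constant $Z$ makes the total collision rate equal to $Q^\alpha$. It is $16/9$ for $d=2$ and $8\pi/15$ for $d=3$. In the units of Ref. [5] the rate is $C_dQ^\alpha$, so our momenta and distances must be multiplied by $C_d^{-1/\alpha}$ for comparison.

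Equation (1) describes free flights of exponentially distributed duration. Each collision multiplies the magnitude of the momentum by a factor $u<1$ and turns it through an angle. The joint law of the factor and the angle does not depend on $Q$.

Let $Y_l(\cos\vartheta)$ be the Gegenbauer polynomials for the sphere, normalized by $Y_l(1)=1$. Thus $Y_l=\cos l\vartheta$ for $d=2$. The classical Gegenbauer expansion [15] gives

$$
h_l(u)\equiv\int\frac{d\mathbf n}{\Omega}\,\frac{Y_l(\mathbf n\cdot\mathbf e)}{|\mathbf e-u\mathbf n|}
=\frac{(\frac12)_l}{(\frac d2)_l}\,u^l\,{}_2F_1\!\left(l+\tfrac12,\tfrac{3-d}2;l+\tfrac d2;u^2\right). \tag{3}
$$

Euler's transformation turns the hypergeometric function into $(1-u^2)^{d-2}{}_2F_1(\frac{d-1}2,l+d-\frac32;l+\frac d2;u^2)$, so $h_l>0$. Write $h_l=\sum_nh_{ln}u^{l+2n}$. The average of $u^pY_l$ over one collision is

$$
\lambda_l(p)=\frac\Omega Z\int_0^1du\,u^{p+d-1}(1-u^2)h_l(u)
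=\frac{2\Omega}Z\sum_{n\ge0}\frac{h_{ln}}{(p+l+d+2n)(p+l+d+2n+2)}. \tag{4}
$$

Since $h_{ln}=O(n^{1-d})$, we have $\lambda_l=O(|p|^{-2}\ln|p|)$ at large $|p|$ in the half-plane $\operatorname{Re}p>-l-d$. Define

$$
\phi_l(p)=1-\lambda_l(p),\qquad \mathcal P_l(p)=\prod_{j\ge0}\phi_l(p+j\alpha). \tag{5}
$$

The product is analytic in this half-plane, and $\mathcal P_l=1+O(|p|^{-1}\ln|p|)$ there.

On the real axis $\lambda_l$ decreases from $\infty$ to $0$, so $\phi_l$ has a single real zero $p_l>-l-d$. This zero is simple, with $p_0=0$ and $p_l<0$ for $l\ge1$. Positivity of $h_l$ gives $|\lambda_l(p)|<1$ at all other points with $\operatorname{Re}p\ge p_l$.

By the Funk-Hecke formula [15], the adjoint collision operator maps $q^pY_l$ to $-\phi_l(p)q^{p+\alpha}Y_l$. If the initial momentum is $\mathbf Q$, the momentum stays in the ball $q\le Q$, where this operator is bounded. Its exponential series therefore converges. For $\operatorname{Re}p>0$,

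$$
\langle q^pY_l(\cos\vartheta)\rangle=Q^p\sum_{n\ge0}\frac{(-Q^\alpha t)^n}{n!}\,\frac{\mathcal P_l(p)}{\mathcal P_l(p+n\alpha)}, \tag{6}
$$

where $\vartheta$ is the angle between $\mathbf q$ and $\mathbf Q$. These moments determine the momentum distribution at all times. Other initial conditions follow by superposition.

To find the large-time behavior, put $\nu_l=(p-p_l)/\alpha$ and rewrite (6) as

$$
\langle q^pY_l\rangle=Q^p\,\mathcal P_l(p)\int\frac{d\nu}{2\pi i}\,\frac{\Gamma(\nu)\,(Q^\alpha t)^{-\nu}}{\mathcal P_l(p-\alpha\nu)}. \tag{7}
$$

The contour is a vertical line with $0<\operatorname{Re}\nu<\operatorname{Re}\nu_l$, and closing it to the left returns (6). Moving it to the right, we first meet the simple pole at $\nu_l$. Hence, up to a relative error that decays as a power of $t$,

$$
\langle q^pY_l\rangle\simeq\frac{\Gamma(\nu_l)\,\mathcal P_l(p)}{\alpha\,\phi_l'(p_l)\,\mathcal P_l(p_l+\alpha)}\;Q^p\,(Q^\alpha t)^{-\nu_l}. \tag{8}
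$$

In terms of the scaled momentum $\mathbf s=t^{1/\alpha}\mathbf q$, the $l$th harmonic decays as $t^{p_l/\alpha}$. For $l=0$ the initial momentum drops out, and the moments converge to

$$
M(p)\equiv\langle s^p\rangle=N\,\Gamma(p/\alpha)\,\mathcal P_0(p),\qquad N=\frac1{\alpha\mu\,\mathcal P_0(\alpha)}. \tag{9}
$$

Here $\mu=\phi_0'(0)$ is the mean of $\ln(1/u)$. Formula (9) extends analytically to $\operatorname{Re}p>-d$. Mellin inversion gives the scaled momentum distribution in any dimension:

$$
g(s)=\frac N\Omega\int_{1-i\infty}^{1+i\infty}\frac{dp}{2\pi i}\;s^{-p-d}\,\Gamma(p/\alpha)\,\mathcal P_0(p). \tag{10}
$$

For large $s$ we move the contour to $\operatorname{Re}p=\alpha s^\alpha$, where $\mathcal P_0\to1$ uniformly. By Stirling's formula, the integral of $|\Gamma(p/\alpha)s^{-p}|$ along this line is $O(e^{-s^\alpha})$. Therefore

$$
g(s)\simeq\frac{\alpha N}{\Omega}\,s^{-d}e^{-s^\alpha}. \tag{11}
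$$

This confirms the WKB form in Ref. [5] and supplies its amplitude.

In odd dimensions $h_0$ is a polynomial and $\mathcal P_0$ reduces to a ratio of gamma functions. For $d=5$, Eq. (3) gives $h_0=1-u^2/5$, whereas the kernel printed in Ref. [5] corresponds to $1-8u^2/55$.

## III. Two Dimensions

In the plane $h_0(u)=\frac2\pi K(u)$, where $K$ is the complete elliptic integral of the first kind. Its moments $K_p=\int_0^1dk\,k^pK(k)$ satisfy the classical recurrence [16]

$$
(p+2)^2K_{p+2}=(p+1)^2K_p+1,\qquad K_1=1. \tag{12}
$$

In particular $K_3=5/9$, so the loss coefficient is

$$
C_2=\int_0^1dk\,k(1-k^2)K(k)=\frac49 .
$$

This replaces the value $5392/11025$ in Ref. [5]. Equations (4) and (12) now give

$$
\phi_0(p)=1-\frac94\,\frac{(2p+5)K_{p+1}-1}{(p+3)^2}. \tag{13}
$$

To find $\mu$ we use $\frac d{dk}[E-(1-k^2)K]=kK$ and $\frac{dE}{dk}=(E-K)/k$, where $E$ is the complete elliptic integral of the second kind. Integration by parts yields $\int_0^1dk\,kK\ln k=\frac\pi2-2$. Differentiating (13) at $p=0$, we get

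$$
\mu=\frac83-\frac{5\pi}8 . \tag{14}
$$

The two-dimensional scaling function is thus

$$
g(s)=\frac{4}{\pi(64-15\pi)}\int_{1-i\infty}^{1+i\infty}\frac{dp}{2\pi i}\;s^{-p-2}\,\Gamma\!\left(\frac p3\right)\prod_{j\ge0}\frac{\phi_0(p+3j)}{\phi_0(3+3j)} . \tag{15}
$$

Its behavior near the origin follows by moving the contour to the left and using $M(p)=3\phi_0(p)M(p+3)/p$. The first two poles are at $p=-2$ and $p=-4$. Their residues, read from (4), give

$$
g(s)=\frac{27}{32}M(1)-\frac{81}{256}M(-1)\,s^2+o(s^2). \tag{16}
$$

Together with (9), this determines $g(0)$, which was unknown. In the units of Ref. [5] the coefficient of $s^2$ is $-\frac9{64}\langle s^{-1}\rangle$. The factor $\langle s^{-1}\rangle$ is absent there.

The anisotropic sectors also have a physical consequence. Equation (8) with $p=l=1$ shows that the mean velocity decays as $t^{-(1-p_1)/3}$. The series (4) has positive terms, and its first term gives $\lambda_1(-2)>3\pi/8>1$. Hence $p_1>-2$, and the mean displacement along the initial momentum grows without bound, as $t^{(2+p_1)/3}$.

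## IV. Position Distribution

For every initial distribution with no weight at $\mathbf q=0$, the scaled position and momentum converge in distribution to the same limit:

$$
\Pi(\mathbf r,\mathbf q,t)\simeq t^{-d(d-1)/\alpha}\,\mathcal G(\boldsymbol\rho,\mathbf s),\qquad \boldsymbol\rho=t^{-d/\alpha}\mathbf r,\quad \mathbf s=t^{1/\alpha}\mathbf q. \tag{17}
$$

If the impurity is released at the origin, all moments converge as well. We prove these statements in Appendix A. Here we compute $\mathcal G$ by constructing an exactly self-similar motion.

Consider a doubly infinite sequence of momenta $\mathbf q_n$ that follow the collision rule. Let the points $\ln q_n$ form a stationary renewal process, and let each direction be uniformly distributed. The mean number of momenta in $d\mathbf q$ is then $d\mathbf q/(\mu\Omega q^d)$.

The flights at large momenta have finite total duration and length, so we can start the impurity at the origin at $t=0$. This motion solves (1). It is invariant in law under $\mathbf q\to\xi\mathbf q$, $t\to\xi^{-\alpha}t$, $\mathbf r\to\xi^{-d}\mathbf r$.

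Now look backward from a flight with momentum $q\mathbf n_0$. The earlier ratios and angles are independent and have their usual law, because the angle is symmetric in the two directions. The earlier momenta are therefore $q\mathbf n_j/k_j$. Here $\mathbf k_j=k_j\mathbf n_j$ denote the successive momenta of an auxiliary impurity that starts from $\mathbf k_0=\mathbf n_0$. With independent unit-mean exponential variables $\mathcal E_j$, define

$$
I=\sum_{j\ge0}\mathcal E_jk_j^\alpha,\qquad \mathbf J=\sum_{j\ge0}\mathcal E_jk_j^d\,\mathbf n_j . \tag{18}
$$

The flight under consideration ends at time $q^{-\alpha}I$, at position $q^{-d}\mathbf J$.

The duration $\tau$ of this flight is exponential, so $\mathbb E\int_0^\tau F(\sigma)\,d\sigma=q^{-\alpha}\,\mathbb E F(\tau)$ for any $F$. Summing over all flights, we obtain for test functions $\chi$ and $f$

$$
\int dt\,\chi(t)\,\langle f(\mathbf r,\mathbf q)\rangle_t=\int_0^\infty\frac{dq}{\mu\,q^{\alpha+1}}\;\mathbb E\big[\chi(q^{-\alpha}I)\,f(q^{-d}\mathbf J,q\mathbf n_0)\big].
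$$

The substitution $t=q^{-\alpha}I$ and self-similarity give the exact representation

$$
\int d\boldsymbol\rho\,d\mathbf s\;\mathcal G\,f(\boldsymbol\rho,\mathbf s)=\frac1{\alpha\mu}\,\mathbb E\left[\frac1I\,f\big(I^{-d/\alpha}\mathbf J,\;I^{1/\alpha}\mathbf n_0\big)\right], \tag{19}
$$

with $\mathbf n_0$ uniform on the sphere.

The advantage of (19) is that all integer moments of $I$ and $\mathbf J$ can be computed. Put $\cos\vartheta=\mathbf e\cdot\mathbf n_0$ and expand

$$
\mathcal Z(z,w;\mathbf n_0)=\mathbb E\big[e^{zI+w\,\mathbf e\cdot\mathbf J}\,\big|\,\mathbf n_0\big]=\sum_{a,b,l}c_{abl}\,z^aw^b\,Y_l(\cos\vartheta). \tag{20}
$$

The expansion in $z$ and $w$ converges for $|z|+|w|<1$ (Appendix B). Separating the term $j=0$ in (18) gives

$$
(1-z-w\cos\vartheta)\,\mathcal Z(z,w;\mathbf n_0)=\mathbb E\,\mathcal Z(zk_1^\alpha,wk_1^d;\mathbf n_1).
$$

We use (4) and the identity $\cos\vartheta\,Y_l=(1-\omega_l)Y_{l+1}+\omega_lY_{l-1}$, in which $\omega_0=0$ and $\omega_l=l/(2l+d-2)$ for $l\ge1$. The result is

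$$
\phi_l(a\alpha+bd)\,c_{abl}=c_{a-1,b,l}+(1-\omega_{l-1})\,c_{a,b-1,l-1}+\omega_{l+1}\,c_{a,b-1,l+1}. \tag{21}
$$

The initial condition is $c_{00l}=\delta_{l0}$, and coefficients with a negative index vanish. Each $c_{abl}$ is obtained in finitely many steps, and it vanishes for $l>b$. In three dimensions all the coefficients are rational numbers.

Expanding the dependence on $I$ in Laguerre polynomials $L_n$, we find the joint distribution:

$$
\int d\boldsymbol\rho\;e^{i\kappa\,\mathbf e\cdot\boldsymbol\rho}\,\mathcal G(\boldsymbol\rho,\mathbf s)
=\frac{e^{-s^\alpha}}{\mu\Omega s^d}\sum_{b\ge0}\Big(\frac{i\kappa}{s^d}\Big)^b\sum_{n\ge0}L_n(s^\alpha)\sum_{a=0}^n\sum_{l=0}^b(-1)^a\binom na c_{abl}\,Y_l\Big(\frac{\mathbf e\cdot\mathbf s}{s}\Big). \tag{22}
$$

The sum over $n$ converges in mean square. The sum over $b$ converges in $L^1(d\mathbf s)$ for every $\kappa$.

The scaled position distribution $\varphi(\rho)=\int d\mathbf s\,\mathcal G$ is given by

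$$
\int d\boldsymbol\rho\;e^{i\kappa\,\mathbf e\cdot\boldsymbol\rho}\varphi(\rho)
=\frac1{\alpha\mu}\sum_{b\ge0}(i\kappa)^b\,\Gamma(\gamma_b+1)\sum_{n\ge0}(\gamma_b)_n\sum_{a=0}^n\frac{(-1)^a\,c_{ab0}}{(n-a)!\,\Gamma(a+2\gamma_b+1)}, \tag{23}
$$

where $\gamma_b=1+bd/\alpha$. The sums over $n$ and then over $b$ converge absolutely. The $b$th term gives the $b$th moment of a Cartesian coordinate. Both formulas are derived in Appendix B.

The second moment has a simpler form (Appendix C). With $R(p)=\mathcal P_0(p+1)/\mathcal P_1(p)$,

$$
\frac{\langle\rho^2\rangle}{\langle s^2\rangle}=\frac{\alpha}{d\,R(1)}\left\{1+\frac\alpha{d-1}\sum_{j\ge0}\big[R(1+j\alpha)-R(d+j\alpha)\big]\right\}. \tag{24}
$$

We turn to large distances. Introduce the convex function

$$
V(\mathbf v)=v^\alpha-\alpha\,\mathbf e\cdot\mathbf v+d .
$$

It is positive except for a quadratic zero at $\mathbf v=\mathbf e$. In Appendix D we show that for $d\ge3$

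$$
\varphi(\rho)\simeq\frac{B_+B_-}{\mu\Omega}\,\rho^{-d}e^{-\rho^\alpha},\qquad\rho\to\infty. \tag{25}
$$

The two constants are finite averages over the auxiliary impurity started from $\mathbf k_0=\mathbf e$:

$$
B_+=\sum_{n\ge0}\mathbb E\prod_{j=1}^n\frac{k_{j-1}^\alpha}{V(\mathbf k_j)},\qquad
B_-=\mathbb E\prod_{j\ge1}\frac1{1-\alpha k_j^d\,\mathbf e\cdot\mathbf n_j+d\,k_j^\alpha}. \tag{26}
$$

A distant impurity has spent almost all its time in a single flight. The factors $B_-$ and $B_+$ account for the collisions before and after that flight. By (11), the position and momentum tails differ only by a constant factor.

In two dimensions $1/V$ is not integrable near $\mathbf e$. Near-forward collisions then make $B_\pm$ infinite, and (25) fails. Instead, there is a constant $c$ such that

$$
\rho^2e^{\rho^3}\varphi(\rho)\to\infty,\qquad \rho^2e^{\rho^3}\varphi(\rho)=O(\rho^{\,c}). \tag{27}
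$$

## V. Three Dimensions

For $d=3$, Eq. (3) reduces to $h_l=u^l/(2l+1)$, so

$$
\phi_l(p)=1-\frac{15}{(2l+1)(p+l+3)(p+l+5)},\qquad p_l=-l-4+\sqrt{1+\frac{15}{2l+1}}. \tag{28}
$$

Each series (6) is now a ${}_2F_2$ hypergeometric function of $-Q^4t$, and (9) becomes

$$
M(p)=\frac{2\sqrt2}{\pi}\,\frac{\Gamma(\frac{p+3}4)\,\Gamma(\frac{p+5}4)}{\Gamma(\frac p4+2)}. \tag{29}
$$

As a check, the pole at $p=-3$ gives $g(0)=2\cdot5^{1/4}/[6^{3/4}\pi^{3/2}\Gamma(9/4)]$ in the units of Ref. [5]. This is the value found there.

Since $p_1=\sqrt6-5$, the dipole anisotropy of the scaled momentum decays as $t^{-(5-\sqrt6)/4}$. The mean momentum is

$$
\langle\mathbf q\rangle=\mathbf Q\;{}_2F_2\Big(\tfrac{6-\sqrt6}4,\tfrac{6+\sqrt6}4;\tfrac54,\tfrac74;-Q^4t\Big).
$$

By (8) it decays more slowly than $1/t$. Integrating over time, we find

$$
|\langle\mathbf r\rangle|\propto t^{(\sqrt6-2)/4}. \tag{30}
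$$

The center of a cloud of impurities launched in one direction thus drifts arbitrarily far, although much more slowly than the cloud spreads.

The sum in (24) can be evaluated (Appendix C). With $M(2)=\pi^{-1/2}$, the mean-square displacement is

$$
\langle r^2\rangle\simeq(10S-24)\,\langle q^2\rangle\,t^2\simeq\frac{10S-24}{\sqrt\pi}\,t^{3/2},\qquad S=\sum_{n\ge1}\frac{16(-1)^{n-1}n}{8n^2-3}. \tag{31}
$$

In terms of the digamma function, with $\epsilon=\sqrt6/4$,

$$
2S=\psi\big(1+\tfrac\epsilon2\big)+\psi\big(1-\tfrac\epsilon2\big)-\psi\big(\tfrac{1+\epsilon}2\big)-\psi\big(\tfrac{1-\epsilon}2\big).
$$

This gives $10S-24\approx1.037$.

## VI. Discussion

Equation (31) relates the size of an impurity cloud to its mean-square velocity: $\langle r^2\rangle\simeq1.037\,\langle v^2\rangle t^2$. The relation involves neither the scattering cross section nor the effective mass. It could therefore be tested without fitting parameters in the expansion experiment proposed in Ref. [3].

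All our results concern the kinetic equation (1). They require the kinetic energy of the impurity to be well below the Fermi energy and well above the temperature of the gas.

We have not determined the exact prefactor of the two-dimensional tail. The logarithmic divergence of $\int d\mathbf v/V$ suggests an anomalous power of $\rho$, but only (27) is established. An external force destroys the monotonic decrease of the momentum on which our method relies, so the driven impurity discussed in Ref. [5] also remains open.

## Appendix A: Derivation of (17)

We couple an arbitrary impurity to the self-similar one of Sec. IV, using Ornstein's coupling [17]. Follow the self-similar impurity from its first momentum below unity, and compare the two collision by collision.

The density of $\mathbf q/Q$ in a collision is bounded below on the shell $\frac14<u<\frac12$. Hence, with a fixed positive probability, a collision may be regarded as *isotropic*. This means that the new direction is uniform and $\ln u$ is uniform on an interval of length $\ln2$. Let the two impurities have isotropic collisions at the same collision numbers and leave them in the same direction. In all other collisions let them use the same $u$ and the same angle.

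Write the initial difference of $\ln q$ as an integer multiple of some $\delta<\frac12\ln2$. In an isotropic collision, obtain the second value of $\ln u$ from the first by swapping two adjacent subintervals of length $\delta$. The difference of $\ln q$ then performs a lazy symmetric random walk on $\delta\mathbb Z$. It almost surely vanishes after some isotropic collision. The two momenta then coincide, and we use identical flights from there on.

At large times the two motions therefore differ by a finite random shift in time and in space. Neither shift affects the scaled variables. Indeed, by self-similarity, the probability of a collision within a fixed time of $t$ tends to zero. This proves convergence in distribution.

Equations (6) and (8) give $\langle q^b\rangle\le\text{const}\cdot t^{-b/\alpha}$ for every $b\ge1$, uniformly in $Q$. Minkowski's inequality gives $\langle r^b\rangle^{1/b}\le\int_0^tdt'\,\langle q^b\rangle^{1/b}$. All scaled moments are thus bounded, and hence they converge. In the limit,

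$$
\langle\rho^b\rangle\le(\alpha/d)^b\,M(b). \tag{A1}
$$

## Appendix B: Derivation of (22) and (23)

We begin with a bound that is also needed in Appendix D. For the successive momenta $\mathbf q_j$ from any starting point, and for any $\chi\ge0$,

$$
\mathbb E\prod_{j\ge1}\big[1+\chi(\mathbf q_j)\big]\le\exp\left[c\int\frac{d\mathbf q}{q^d}\,\chi(\mathbf q)\right]. \tag{B1}
$$

To prove it, note from (2) that a collision takes $\mathbf Q$ to $\mathbf q$ with probability density at most $2Q^{-d}/Z$. A collision at least halves the momentum with a fixed probability, so the mean number of visits to any dyadic shell is bounded. Summing over the shells above $q$, we see that the mean density of visits to $\mathbf q$ is at most $c/q^d$.

Now expand the product in (B1) and use the Markov property. The momenta are ordered in magnitude, so the term of order $n$ is at most $(c\int d\mathbf q\,\chi/q^d)^n/n!$. This proves (B1). The bound also holds for the backward sequence, which is the image of a forward sequence under inversion, because inversion preserves $d\mathbf q/q^d$.

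Averaging over the $\mathcal E_j$ and applying (B1), we get

$$
\mathbb E\,e^{zI+w|\mathbf J|}\le\mathbb E\prod_{j\ge0}\frac1{1-zk_j^\alpha-wk_j^d}<\infty\qquad(z,w\ge0,\ z+w<1). \tag{B2}
$$

This justifies (20).

Define $D_b(x,\mathbf n_0)\,dx=\mathbb E[(\mathbf e\cdot\mathbf J)^b;\,I\in dx\,|\,\mathbf n_0]$. Equation (19) says that

$$
\int d\boldsymbol\rho\,(\mathbf e\cdot\boldsymbol\rho)^b\,\mathcal G=\frac{D_b(s^\alpha,\mathbf s/s)}{\mu\Omega\,s^{(b+1)d}}. \tag{B3}
$$

Let $I'$ and $\mathbf J'$ be the sums (18) without the term $j=0$. Integrating over $\mathcal E_0$ gives

$$
|D_b|\le\mathbb E\big[e^{I'-x}(x+|\mathbf J'|)^b;\ I'<x\big].
$$

By (B2), $D_b=O(x^be^{-3x/4})$ at large $x$.

At small $x$ we use the fact that $(I',|\mathbf J'|)$ is distributed as $(u^\alpha I,u^d|\mathbf J|)$, where $u$ is independent of $(I,|\mathbf J|)$ and has density $O(u^{d-1})$. For $0\le i\le b$, integration over $u$ yields

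$$
\mathbb E\big[|\mathbf J'|^i;\ I'<x\big]\le\text{const}\cdot x^{(i+1)d/\alpha}\;\mathbb E\big[|\mathbf J|^iI^{-(i+1)d/\alpha}\big].
$$

The last average equals $\alpha\mu\langle\rho^is\rangle$ by (19), so it is finite. Hence $D_b=O(x^{(b+1)d/\alpha})$ as $x\to0$.

These estimates show that $e^xD_b$ is square integrable with weight $e^{-x}$. Its Laguerre coefficients are

$$
\mathbb E\big[L_n(I)(\mathbf e\cdot\mathbf J)^b\,\big|\,\mathbf n_0\big]=b!\sum_{a,l}(-1)^a\binom na c_{abl}Y_l .
$$

We insert this expansion into (B3) and sum over $b$ with weights $(i\kappa)^b/b!$. By (A1) and (9), that sum converges for every $\kappa$. This proves (22).

For the position we need

$$
\alpha\mu\,\langle(\mathbf e\cdot\boldsymbol\rho)^b\rangle=\int_0^\infty dx\,x^{-\gamma}\,\overline{D}_b(x),\qquad\gamma=\gamma_b,
$$

where the bar denotes the angular average. The functions $x^{-\gamma}$ and $x^{-2\gamma}e^x\overline D_b$ are both square integrable with weight $x^{2\gamma}e^{-x}$. For the second function, integrability at the origin requires $2d/\alpha>1$, which holds for $d\ge2$. The expansions in generalized Laguerre polynomials are [15]

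$$
x^{-\gamma}=\Gamma(\gamma+1)\sum_{n\ge0}\frac{(\gamma)_n\,L_n^{(2\gamma)}(x)}{\Gamma(n+2\gamma+1)},\qquad
\frac{L_n^{(2\gamma)}(x)}{\Gamma(n+2\gamma+1)}=\sum_{a=0}^n\frac{(-x)^a}{a!\,(n-a)!\,\Gamma(a+2\gamma+1)} .
$$

Parseval's identity and $\int dx\,x^a\overline D_b=a!\,b!\,c_{ab0}$ give (23). Absolute convergence of the sum over $n$ follows from the Cauchy-Schwarz inequality.

## Appendix C: Derivation of (24) and (31)

For $b=0$, Eq. (21) gives $c_{a00}=\mathcal P_0(a\alpha+\alpha)/\mathcal P_0(\alpha)$. For $b=l=1$ it reads $\phi_1(a\alpha+d)\,c_{a11}=c_{a-1,1,1}+c_{a00}$. Put $p=d+\alpha(a+1)$. The solution is

$$
c_{a11}=\frac{\mathcal P_1(p)}{\mathcal P_0(\alpha)}\sum_{j=0}^aR(d+j\alpha).
$$

Since $R\to1$ at infinity, this can be written as

$$
\frac{\mathbb E[I^a\,\mathbf J\cdot\mathbf n_0]}{\Gamma(a+1)}=\frac{\mathcal P_1(p)}{\mathcal P_0(\alpha)}\Big\{a+1+\sum_{j\ge0}\big[R(d+j\alpha)-R(p+j\alpha)\big]\Big\}. \tag{C1}
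$$

We continue (C1) to noninteger $a$ by Carlson's theorem [18]. It states that a function analytic for $\operatorname{Re}a\ge0$, of size $O(e^{c|a|})$ with $c<\pi$, and vanishing at $a=0,1,2,\dots$ vanishes identically.

Cauchy's estimate gives $R'=O(|p|^{-2}\ln|p|)$, so the right side of (C1) converges and is $O(1+|a|)$. For the left side we use (B2) and the inequality

$$
|\Gamma(a+1)|\ge\Gamma(\operatorname{Re}a+1)\,e^{-\pi|\operatorname{Im}a|/2}.
$$

They show that it is $O\big((4/3)^{\operatorname{Re}a}e^{\pi|\operatorname{Im}a|/2}\big)$. Thus (C1) holds for $\operatorname{Re}a\ge0$.

By (19), $\mathbb E[I^a\mathbf J\cdot\mathbf n_0]=\alpha\mu\langle s^{p-1}\boldsymbol\rho\cdot\mathbf s\rangle$. Both sides of (C1) are therefore analytic for $\operatorname{Re}p>0$, and we may set $p=1$. Finally, $\frac d{dt}\langle r^2\rangle=2\langle\mathbf r\cdot\mathbf q\rangle$ implies $\langle\rho^2\rangle=\frac\alpha d\langle\boldsymbol\rho\cdot\mathbf s\rangle$. Dividing by $M(2)$ gives (24).

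In three dimensions, put $y=(p+5)/4$ and $\epsilon=\sqrt6/4$. Equation (28) gives

$$
R=\Big(1-\frac1y\Big)A(y),\qquad A(y)=\frac{\Gamma(y-\epsilon)\Gamma(y+\epsilon)}{\Gamma(y)^2}.
$$

Let $\Delta$ denote the forward difference in $y$. From $A(y+1)=(1-\epsilon^2/y^2)A(y)$ we obtain

$$
R=\Delta[(y-1)A]-(1-\epsilon^2)\frac Ay .
$$

We add and subtract the terms at $y=\frac12$ and $y=1$ in (24), and then telescope, using $A(\frac12)=1/\cos\pi\epsilon$ and $A=1+\epsilon^2/y+O(y^{-2})$. The braces in (24) become

$$
\frac3{\cos\pi\epsilon}-2(1-\epsilon^2)\,\Sigma(\epsilon),\qquad
\Sigma(\epsilon)=\sum_{j\ge0}\left[\frac{A(j+\frac12)}{j+\frac12}-\frac{A(j+1)}{j+1}\right]. \tag{C2}
$$

We claim that, as meromorphic functions of $\epsilon$,

$$
\Sigma(\epsilon)=\frac{S(\epsilon)}{\cos\pi\epsilon},\qquad S(\epsilon)=\sum_{n\ge1}(-1)^{n-1}\Big[\frac1{n+\epsilon}+\frac1{n-\epsilon}\Big]. \tag{C3}
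$$

Direct calculation gives

$$
\frac{A|_{\epsilon+1}-A|_\epsilon}y=-\frac{2\epsilon+1}{\epsilon(\epsilon+1)}\,\Delta T,\qquad T(y)=\frac{\Gamma(y-\epsilon-1)\Gamma(y+\epsilon)}{\Gamma(y)\Gamma(y-1)} .
$$

Here $T(\infty)=1$, $T(1)=0$, and $T(\frac12)=1/[(2\epsilon+1)\cos\pi\epsilon]$. Hence

$$
\Sigma(\epsilon+1)-\Sigma(\epsilon)=\frac1{\epsilon(\epsilon+1)\cos\pi\epsilon}.
$$

The right side of (C3) obeys the same relation, so the difference of the two sides is periodic.

In the strip $|\operatorname{Re}\epsilon|\le\frac12$ the only poles are at $\pm\frac12$, and they cancel because $S(\pm\frac12)=2$. The difference also grows at most polynomially in this strip. Indeed, $A$ is bounded there for $y\ge1$, and $\partial_y\ln A=O(|\epsilon|^2/y^2)$ for $y>2|\epsilon|$. A periodic entire function of polynomial growth is constant. At $\epsilon=0$ both sides equal $2\ln2$, which proves (C3).

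For $\epsilon^2=3/8$, the value of $R$ at $p=1$ is $-1/(6\cos\pi\epsilon)$. Equation (24) becomes $-8(3-\frac54S)=10S-24$, which is (31).

## Appendix D: Derivation of (25)–(27)

Put $x=\rho^\alpha\ge1$. By self-similarity, $\rho^d\varphi(\rho)$ is the probability density of the mean velocity $\mathbf r(x)/x$ at the point $\mathbf e$.

Consider the flights up to time $x$, the last one being cut at $x$. Label the longest flight by $0$, the earlier ones by $j<0$, and the later ones by $j=1,\dots,n$. Let $\mathbf v_j$ and $\tau_j$ be their momenta and durations. The constraints

$$
\sum_j\tau_j=x,\qquad\sum_j\tau_j\mathbf v_j=x\mathbf e
$$

fix $\tau_0$ and $\mathbf v_0$ in terms of the other flights, with Jacobian $(x/\tau_0)^d$. They also imply $\sum_j\tau_jv_j^\alpha=x+\sum_j\tau_jV(\mathbf v_j)$. Extracting the factor $e^{-x}$ from the survival probabilities, we obtain

$$
\mu\Omega\,\rho^de^x\varphi(\rho)=\int dm_-\,dm_+\Big(\frac x{\tau_0}\Big)^de^{-\tau_0V(\mathbf v_0)}\,\frac{W(\mathbf v_{-1},\mathbf v_0)}{v_{-1}^\alpha}\,W(\mathbf v_0,\mathbf v_1). \tag{D1}
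$$

The integral is restricted to $\tau_0\ge\max_j\tau_j$. The last factor is omitted when $n=0$.

The two measures do not depend on $x$. Under $m_-$, the momentum $\mathbf v_{-1}$ has measure $d\mathbf v_{-1}/v_{-1}^d$ and the earlier momenta follow the backward sequence. The exponential laws of their durations are reweighted by $\exp\sum_{j<0}\tau_j[v_j^\alpha-V(\mathbf v_j)]$. The measure $m_+$ is the sum over $n\ge0$ of

$$
\prod_{j=1}^ne^{-\tau_jV(\mathbf v_j)}\,d\tau_j\,d\mathbf v_j\;\prod_{j=2}^nW(\mathbf v_{j-1},\mathbf v_j).
$$

Let $x\to\infty$ with the flights $j\ne0$ fixed. Then $\tau_0/x\to1$ and $\mathbf v_0-\mathbf e=O(1/x)$, so $\tau_0V(\mathbf v_0)\to0$. The integrand tends almost everywhere to $W(\mathbf v_{-1},\mathbf e)W(\mathbf e,\mathbf v_1)/v_{-1}^\alpha$. The measure $W(\mathbf v,\mathbf e)\,v^{-\alpha-d}\,d\mathbf v$ is the law of one backward step from $\mathbf e$. Integrating over the durations, we find that the integral of the limit is $B_-B_+$.

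It remains to dominate the integrand. Let $H=\sum_{j\ne0}\min(1,\sqrt{\tau_j})$. Since flight $0$ is the longest, $x\le\max(\tau_0,\sqrt{\tau_0})\,(1+H)$. Therefore

$$
x/\tau_0\le(1+H)^2,\qquad\tau_0\ge(1+H)^{-2}.
$$

We also have $V(\mathbf v)\ge\text{const}\cdot v^\alpha$ for $v\ge2$, the ordering $v_1<v_0$, and the bound (2). For any $\sigma>0$, the integrand in (D1) is consequently at most

$$
\text{const}\cdot e^H\,v_{-1}^{-d}\,(1+v_1)^{-\sigma}, \tag{D2}
$$

where the last factor is omitted when $n=0$. The integral of (D2) factorizes into a past part and a future part.

In the past part, integration over the duration of a flight gives the factor

$$
f(\mathbf v)=v^\alpha\int_0^\infty d\tau\;e^{-\tau V(\mathbf v)+\min(1,\sqrt\tau)} .
$$

It satisfies $f\le3v^\alpha/V$ everywhere and $f\le1+O(1/v)$ at large $v$. For $d\ge3$, $1/V$ is locally integrable, so $\int d\mathbf v\,v^{-d}\max(f-1,0)$ is finite. By (B1), the past part is at most a constant times $\int d\mathbf v\,v^{-2d}f$, which is finite.

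In the future part, each duration contributes at most $3/V(\mathbf v_j)$, and each factor $W$ at most $2v_{j-1}/Z$. The momenta are ordered, so the sum over $n\ge1$ is at most a constant times

$$
\int d\mathbf v_1\,\frac{(1+v_1)^{1-\sigma}}{V(\mathbf v_1)}\,\exp\left[c\int_{v<v_1}d\mathbf v\,\frac{1+v}{V(\mathbf v)}\right].
$$

The exponent is $O(\ln(2+v_1))$, so this is finite for large $\sigma$. Dominated convergence proves (25).

For $d=2$, the term $n=1$ in $B_+$ diverges logarithmically, while $B_->0$. Fatou's lemma applied to (D1) gives the first statement in (27).

For the second statement, multiply the integrand by $\exp(1-\sum_{j\ne0}\tau_j/x)\ge1$. This replaces $V$ by $V+1/x$ in the preceding estimates. The integrals near $\mathbf e$ become $O(\ln x)$. Their exponentials, and hence (D1), are bounded by a power of $x$.

## References

[1] P. Massignan, M. Zaccanti, and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).

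[2] J. Hennebichler *et al.*, "The moving Fermi polaron," arXiv:2606.21567 (2026).

[3] H. Kim and D. A. Huse, "Superdiffusive nonequilibrium motion of an impurity in a Fermi sea," Phys. Rev. A **85**, 043603 (2012); arXiv:1201.1055.

[4] C. Trefzger and Y. Castin, Phys. Rev. A **90**, 033619 (2014).

[5] P. L. Krapivsky, "Impurity in a zero-temperature three-dimensional Fermi gas," arXiv:2403.05057 (2024).

[6] A. F. Filippov, Theory Probab. Appl. **6**, 275 (1961).

[7] Z. Cheng and S. Redner, Phys. Rev. Lett. **60**, 2450 (1988).

[8] J. Bertoin and A. Gnedin, "Asymptotic laws for nonconservative self-similar fragmentations," Electron. J. Probab. **9**, 575 (2004).

[9] P. Patie and M. Savov, "Bernstein-gamma functions and exponential functionals of Lévy processes," arXiv:1604.05960.

[10] J. Bertoin and M.-E. Caballero, Bernoulli **8**, 195 (2002).

[11] J. Bertoin and M. Yor, Potential Anal. **17**, 389 (2002).

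[12] L. Alili, L. Chaumont, P. Graczyk, and T. Żak, Electron. J. Probab. **22**, no. 20 (2017).

[13] A. E. Kyprianou, V. Rivero, B. Şengül, and T. Yang, "Entrance laws at the origin of self-similar Markov processes in high dimensions," arXiv:1812.01926.

[14] M. Minchev and M. Savov, arXiv:2104.05381; B. Haas, arXiv:2106.08691.

[15] A. Erdélyi *et al.*, *Higher Transcendental Functions*, Vols. I and II (McGraw-Hill, New York, 1953).

[16] P. F. Byrd and M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists* (Springer, Berlin, 1971).

[17] T. Lindvall, *Lectures on the Coupling Method* (Wiley, New York, 1992).

[18] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford University Press, Oxford, 1939), Sec. 5.8.
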